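\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GapP}{\mathrm{GapP}}
\newcommand{\shP}{\#\mathrm{P}}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Universality Theorem for Dyson Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study products of factors $1-x_p/x_q$ in $dn$ variables, where the
multiplicity of a factor depends only on $p$ and $q$ modulo $d$ and on
whether $p<q$. We prove that every integer sequence computable in polynomial
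time from the binary digits of $n$ is, for all $n$, the constant term of such
a product. After a substitution $n=k^r$, the sequences of constant terms are
exactly the members of the counting class $\GapP_1$. It follows that no
algorithm decides whether a constant term identity of Dyson type holds for
all $n$, and that some true identities of this type cannot be proved in ZFC,
if ZFC is consistent.
\end{abstract}
\maketitle

\section{Introduction}

Let $\CT$ denote the constant term of a Laurent polynomial. Dyson
\cite{dyson} was led by his work on random matrices to the following
identity.

\begin{thm}[Dyson's Identity]\label{t-dyson}
For nonnegative integers $k_1,\dots,k_n$,
\[
\CT\prod_{1\le p\ne q\le n}\Bigl(1-\frac{x_p}{x_q}\Bigr)^{k_q}
=\frac{(k_1+\cdots+k_n)!}{k_1!\cdots k_n!}.
\]
\end{thm}

The identity was proved by Gunson \cite{gunson} and Wilson \cite{wilson}, and
again by Good \cite{good}. Xin \cite{xin} derived and generalized it by means
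of a residue theorem for Malcev-Neumann series. Its $q$-analogue is due to
Zeilberger and Bressoud \cite{zb}, and has a Laurent series proof by Gessel
and Xin \cite{gx}. Many other patterns of exponents have been evaluated. In
the identities of Bressoud and Goulden \cite{bg} the exponent of $1-x_p/x_q$
depends on whether $p<q$. In Forrester's conjecture, proved by K\'arolyi,
Nagy, Petrov and Volkov \cite{knpv}, the variables fall into two classes and
the exponent depends on the classes of $p$ and $q$.

The difficulty in all these results is that the number of variables is
arbitrary. When it is fixed, such identities can be treated mechanically,
even with symbolic exponents, by the method of Wilf and Zeilberger \cite{wz};
see also \cite{sz}. This leaves two questions. Which functions of the number
of variables arise as constant terms of this kind? Is there a general method
that settles a proposed evaluation for all $n$ at once?

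We answer both questions for periodic patterns of exponents. Let
\begin{equation}\label{e-product}
D_n=\prod_{1\le p<q\le dn}\Bigl(1-\frac{x_p}{x_q}\Bigr)^{a_{pq}}
\Bigl(1-\frac{x_q}{x_p}\Bigr)^{b_{pq}},
\end{equation}
where the nonnegative integers $a_{pq}$ and $b_{pq}$ depend only on $p$ and
$q$ modulo $d$. Two $d\times d$ matrices $a$ and $b$ thus determine the whole
sequence $\CT D_n$.

Our main result, Theorem \ref{t-main}, states that if $h(n)$ is a signed
count of the computations of a Turing machine running in time $O(n^{1/4})$,
then one can construct $d$, $a$ and $b$ such that $\CT D_n=h(n)$ for every
$n\ge1$. For instance, there is a product \eqref{e-product} whose constant
term is $1$ when $n$ is prime and $0$ otherwise. This leads to an exact
description of the sequences $\CT D_n$ up to a substitution $n=k^r$ (Theorem
\ref{t-char}). It also answers the second question in the negative: it is
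undecidable, given $a$ and $b$, whether $\CT D_n=n!$ for all $n$ (Theorem
\ref{t-undec}).

The closest earlier results that we know concern other objects. Beame, Van
den Broeck, Gribkoff and Suciu \cite{bvgs} found a first-order sentence whose
models on $n$ points are $\shP_1$-hard to count, and Garrabrant and Pak
\cite{gp} simulated Turing machines by pattern-avoiding permutations. The
obstacle in \eqref{e-product} is that it has no visible local structure: a
variable interacts in the same way with all later variables of a residue
class. We create local interactions by cancellation. The tools are the Cauchy
kernel from the theory of Schubert polynomials \cite{mac}, and the vanishing
attached to nontransitive tournaments \cite{gessel,bg}. Lemma \ref{l-local}
is in the spirit of Valiant's universality of the permanent \cite{val1}, and
computations are recorded in the usual tableau of Cook \cite{cook}.

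Section 2 builds a supply of Laurent polynomials that can be obtained from
\eqref{e-product} by taking partial constant terms. The universality theorem
is proved in section 3. We use it to characterize the constant terms in
section 4, and to prove undecidability in section 5.

\section{Basic Properties of Dyson Products}

We call the sequence $(D_n)_{n\ge1}$ in \eqref{e-product} a \emph{Dyson
product}, and $c(n)=\CT D_n$ a \emph{Dyson sequence}. Here are three
examples.
\begin{enumerate}
\item If $d=1$ and $a=b=k$, then $c(n)=(kn)!/k!^n$ by Theorem \ref{t-dyson}.
\item If $a_{st}=k_t$ and $b_{st}=k_s$, then
$c(n)=(nk_1+\cdots+nk_d)!/(k_1!\cdots k_d!)^n$.
\item If $d=1$, $a=1$ and $b=0$, then $c(n)=1$.
\end{enumerate}
The last example comes from Vandermonde's determinant, which we use in the
form
\begin{equation}\label{e-vand}
A(t_1,\dots,t_N):=\prod_{p<q}\Bigl(1-\frac{t_p}{t_q}\Bigr)
=\sum_{\sigma\in S_N}\sgn(\sigma)\prod_{p}t_p^{\sigma(p)-p}.
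\end{equation}

It is convenient to give each residue class its own letter. A \emph{family}
is a list of $n$ variables $x=(x_0,\dots,x_{n-1})$, and the indices $i,j$
always run from $0$ to $n-1$. For families $x,y$ and a relation $R$, put
\[
[x,y]_R=\prod_{i\,R\,j}\Bigl(1-\frac{x_i}{y_j}\Bigr),\qquad
[x,y]=\prod_{i,j}\Bigl(1-\frac{x_i}{y_j}\Bigr).
\]
Suppose that $d$ families are linearly ordered, and give the variable with
index $i$ in the $s$th family the position $di+s$. If $x$ precedes $y$, then
$x_i$ comes before $y_j$ exactly when $i\le j$. Hence a Dyson product is the
same thing as a product, with repetitions allowed, of the following
\emph{basic factors}:
\begin{center}
\begin{tabular}{ll}
$[x,x]_<$ and $[x,x]_>$ & for any $x$,\\
$[x,y]_\le$ and $[x,y]_>$ & if $x$ precedes $y$,\\
$[x,y]_<$ and $[x,y]_\ge$ & if $y$ precedes $x$.
\end{tabular}
\end{center}
For $x\ne y$, the product $[x,y]$ splits into two basic factors in either
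order.

\begin{dfn}
Let $F=(F_n)_{n\ge1}$ be a sequence of Laurent polynomials in a fixed finite
set of families. We say that $F$ is \emph{attainable} if every linear order
on this set can be extended to a larger finite set of families, carrying a
Dyson product whose constant term in the added families is $F_n$ for all $n$.
\end{dfn}

A product of attainable sequences is attainable: use disjoint sets of added
families and merge the orders. The constant term of an attainable sequence
with respect to some of its families is attainable. An attainable sequence of
integers is a Dyson sequence. We use these facts without further mention.

Our first goal is to attain $[x,y]_=$, which couples only variables with the
same index. The next lemma is a form of the reproducing property of the
Cauchy kernel for Schubert polynomials; we include a direct proof.

\begin{lem}\label{l-kernel}
Let
\[
Q=\prod_{1\le p<q\le N}\Bigl(1-\frac{z_q}{z_p}\Bigr)
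\Bigl(1-\frac{x_p}{z_q}\Bigr),
\]
and let $F$ be a polynomial in $z_1,\dots,z_N$ whose coefficients are Laurent
polynomials in other variables. Let $I$ be the ideal generated by the
elementary symmetric polynomials of positive degree in $z_1,\dots,z_N$.
\begin{enumerate}
\item If $F\in I$, then $\CT_z QF=0$.
\item If $F$ has degree at most $N-q$ in $z_q$ for each $q$, then
$\CT_z QF=F(x_1,\dots,x_N)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $Q=\Delta(z^{-1})K(z)$, where
\[
\Delta(z)=\prod_{p<q}(z_q-z_p),\qquad K(z)=\prod_{p<q}(z_q-x_p).
\]

Let $E$ be an elementary symmetric polynomial of positive degree. Then
$E\Delta(z^{-1})$ is antisymmetric, so each of its monomials has distinct
exponents. Their sum is greater than $-\binom N2$, so one of them is
positive. Multiplication by a polynomial in $z$ therefore produces no
constant term. This proves (1).

In (2), the polynomial $G=KF$ has degree at most $N-1$ in every $z_q$. Any
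such polynomial satisfies
\[
\sum_{\sigma\in S_N}\sgn(\sigma)\,G(z_{\sigma(1)},\dots,z_{\sigma(N)})
=\Delta(z)\cdot\CT_z\bigl(G(z)\Delta(z^{-1})\bigr).
\]
Indeed, for a monomial both sides vanish if two exponents agree, and both
equal $\sgn(\pi)\Delta(z)$ if the exponents are $\pi(q)-1$ for a permutation
$\pi$. Now put $z=x$. The product $K(x_{\sigma(1)},\dots,x_{\sigma(N)})$ is
zero unless $\sigma(q)\ge q$ for all $q$, that is, unless $\sigma$ is the
identity. So the left side becomes $\Delta(x)F(x)$, and (2) follows.
\end{proof}

We apply the lemma with $N=2n$, taking a family $z$ followed by a family $z'$
for the first list of variables, and a family $x$ followed by $n$ zeros for
the second. From now on, then,
\[
Q=[z,z]_>\,[z',z']_>\,[z',z]\,[x,z]_<\,[x,z'].
\]
The map $F\mapsto\CT_{z,z'}QF$ kills the ideal $I$ in the $2n$ variables
$z,z'$. If $F$ is free of $z'$ and has degree at most $n$ in each $z_i$, the
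map substitutes $x$ for $z$. By reversing the indices in all three families,
we see that the same holds for
\[
Q^*=[z,z]_<\,[z',z']_<\,[z',z]\,[x,z]_>\,[x,z'].
\]

\begin{lem}\label{l-relations}
For distinct families $x,y$, the product $[x,y]_R$ is attainable whenever $R$
is one of $<$, $\le$, $>$, $\ge$ and $=$.
\end{lem}

\begin{proof}
If $R$ is $\le$ or $>$, place $z$ and $z'$ before $x$ and $y$. Then
$Q\,[z,y]_R$ is a product of basic factors, and its constant term in $z,z'$
is $[x,y]_R$. If $R$ is $<$ or $\ge$, place $z$ and $z'$ after $x$ and $y$
and use $Q^*[z,y]_R$. In particular $Q$ is attainable.

Expanding in powers of the $1/y_j$ shows that
\begin{equation}\label{e-one}
[z,y]\,[z',y]\equiv1\pmod I.
\end{equation}
Since $[z,y]_\le[z,y]_\ge=[z,y]_=[z,y]$, we obtain
\[
\CT_{z,z'}Q\,[z,y]_\le\,[z,y]_\ge\,[z',y]=\CT_{z,z'}Q\,[z,y]_==[x,y]_=.
\qedhere
\]
\end{proof}

Next we produce monomials.

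\begin{lem}\label{l-monomial}
We have
\begin{multline}\label{e-triangle}
\CT_{u,v,w}\ [u,u]_<[v,v]_<[w,w]_<\,[v,w]\,[w,u]\,[u,v]\,[x,u]\,[v,y]\\
=(-1)^n\prod_i(x_i/y_i)^n.
\end{multline}
Consequently $\prod_i(x_i/y_i)^n$ is attainable.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_{3n}$ list the family $v$, then $w$, then $u$. Because
$[u,v]=[v,u]\prod_{i,j}(-u_j/v_i)$, the product in \eqref{e-triangle} equals
$A(t)B$, where
\[
B=\prod_{i,j}(x_i-u_j)\Bigl(\frac1{v_i}-\frac1{y_j}\Bigr).
\]
Suppose that a permutation $\sigma$ in \eqref{e-vand} contributes to the
constant term. As $B$ is free of $w$, the permutation fixes $n+1,\dots,2n$.
The exponents of $u_j$ in $B$ lie between $0$ and $n$, so
$p-n\le\sigma(p)\le p$ for $p>2n$. The first inequality shows that $\sigma$
permutes $2n+1,\dots,3n$, and the second then shows that it fixes these
numbers. The exponents of $v_i$ in $B$ are nonpositive, so $\sigma(p)\ge p$
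for $p\le n$. Hence $\sigma$ is the identity, and the constant term is
$\CT_{u,v}B=\prod_{i,j}(-x_i/y_j)$. This is \eqref{e-triangle}. To remove the
sign, multiply the instances for $(x,x')$ and $(x',y)$, where $x'$ is a new
family.
\end{proof}

\begin{lem}\label{l-geometric}
The product $S(x,y)=\prod_i\sum_{e=0}^n(x_i/y_i)^e$ is attainable.
\end{lem}

\begin{proof}
The sequence
\[
G(x,u)=\CT_{z,z'}Q\,[z,u]_<\,[z,u]_>\,[z',u]
\]
is attainable, and is a polynomial in the $1/u_j$. As power series in these
variables,
\[
[z,u]_<\,[z,u]_>\,[z',u]=[z,u]\,[z',u]\prod_j(1-z_j/u_j)^{-1}.
\]
By \eqref{e-one}, the coefficient of $\prod u_j^{-e_j}$ on the left is
congruent to $\prod z_j^{e_j}$ modulo $I$. So its coefficient in $G(x,u)$ is
$\prod x_j^{e_j}$, provided that all $e_j\le n$. Only such coefficients are
needed to compute
\[
\CT_u\ G(x,u)\,G(y,u)\prod_i(u_i/y_i)^n
=\prod_i\sum_{e+e'=n}x_i^{e}y_i^{e'-n}=S(x,y).\qedhere
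\]
\end{proof}

The factors $[x,y]_=$ allow arbitrary interactions among variables with the
same index.

\begin{lem}\label{l-local}
Let $f$ be a Laurent polynomial with integer coefficients, homogeneous of
degree $0$. Then $\prod_i f(x_i,y_i,\dots)$ is attainable.
\end{lem}

\begin{proof}
In this proof letters stand for single variables. Call a Laurent polynomial
\emph{elementary} if it is the constant term, in some of the variables, of a
product of factors of the form $1-s/t$. Elementary polynomials are closed
under products and partial constant terms. It is enough to show that $f$ is
elementary, for we may then replace each variable by a family and each factor
$1-s/t$ by $[s,t]_=$.

By Lemma \ref{l-monomial} with $n=1$, the ratio $x/y$ is elementary. So is
$1+x/y=\CT_u(1-x/u)(1-u/y)$, hence $1-x^2/y^2$, and hence
\[
1-\frac{xx'}{yy'}=\CT_{u,v}\Bigl(1-\frac{u^2}{v^2}\Bigr)
\Bigl(1-\frac xu\Bigr)\Bigl(1-\frac{x'}u\Bigr)
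\Bigl(1-\frac vy\Bigr)\Bigl(1-\frac v{y'}\Bigr).
\]
We claim that $1+\mu u$ and $1-\mu u$ are elementary for every Laurent
monomial $\mu$ of degree $-1$ and every variable $u$ not occurring in $\mu$.
This holds for $\mu=1/y$, and it passes from $\mu$ to $\mu x/y$ because
\[
\CT_v\,(1\pm\mu v)\Bigl(1-\frac{xu}{yv}\Bigr)=1\mp\frac{\mu x}{y}\,u.
\]
The claim follows. Finally write $f=\sum_k\epsilon_k\mu_k$, with
$\epsilon_k=\pm1$ and with monomials $\mu_k$ of degree $0$, not necessarily
distinct. For new variables $s$ and $t$,
\[
f=\CT_{s,t}\ \frac ts\prod_k\Bigl(1+\epsilon_k\mu_k\frac st\Bigr).\qedhere
\]
\end{proof}

We can now state the result of this section. An \emph{atom} is a function of
the index $i$ of one of the three forms
\[
\frac{x_i}{y_i},\qquad\Bigl(\frac{x_i}{y_i}\Bigr)^n,\qquad
\prod_j\frac{x_j}{y_j},
\]
where $x$ and $y$ are distinct families. An atom of the third form takes the
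same value at every $i$.

\begin{prop}\label{p-atoms}
Let $f(i)$ be a fixed polynomial in atoms, with integer coefficients. Then
$\prod_i f(i)$ is attainable.
\end{prop}

\begin{proof}
Let $\theta$ be an atom of the second or third form, and let $s,t$ be new
families. We first show that
\begin{equation}\label{e-switch}
\prod_i\Bigl(1-\theta(i)\frac{s_i}{t_i}\Bigr)
\end{equation}
is attainable. Take two more families $u,v$. Put $P=S(x,u)S(v,y)$ for the
second form and $P=[x,u]\,[v,y]$ for the third. In both cases
\begin{multline*}
[u,v]_=\,S(u,v)\,[s,u]_=\,[v,t]_=\,P\\
=\prod_i\bigl(1-(u_i/v_i)^{n+1}\bigr)\,U_i(1/u_i)\,V_i(v_i).
\end{multline*}
Here $U_i$ and $V_i$ are polynomials of degree $n+1$ with constant term $1$,
their coefficients are free of $u$ and $v$, and the product of their leading
coefficients is $\theta(i)s_i/t_i$. The constant term in $u,v$ is therefore
\eqref{e-switch}.

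Now write $f$ as an integer combination of products of atoms. For each
occurrence of an atom $\theta$ of the second or third form, take a new pair
of families $s,t$ and replace that occurrence by $-t_i/s_i$. The resulting
expression $\tilde f(i)$ falls under Lemma \ref{l-local}. Multiply
$\prod_i\tilde f(i)$ by the products \eqref{e-switch}, one for each
occurrence, and take the constant term in the new families. This changes each
$-t_i/s_i$ back into $\theta(i)$ and yields $\prod_if(i)$.
\end{proof}

\section{The Universality Theorem}

To state the theorem we recall a notion of Fenner, Fortnow and Kurtz
\cite{ffk}. Let $M$ be a nondeterministic multitape Turing machine, each of
whose computations ends by accepting or rejecting. The \emph{gap} of $M$ on
an input is the number of accepting computations minus the number of
rejecting ones. The class $\GapP$ consists of the gaps of machines that run
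in polynomial time. It contains every integer function computable in
polynomial time, and every sum of such a function over all strings of
polynomial length.

We also need a class of sums that lies between machines and constant terms.
Let $\Lambda$ be a finite set of \emph{labels}, some of which are called
\emph{marked}. We refer to $0,\dots,n-1$ as \emph{sites}. Given a labeling
$\lambda$ of the sites, let $m=m(\lambda)$ be the number of sites with a
marked label. The \emph{view} at the site $i$ is
\[
W_i(\lambda)=\bigl(\lambda(i-m),\lambda(i-1),\lambda(i),\lambda(i+1),
\lambda(i+m)\bigr),
\]
where $\lambda(k)$ is a special symbol $\varnothing$ if $k$ is not a site.

\begin{dfn}
A \emph{local sum} is a sequence of the form
\[
Z(n)=\sum_{\lambda}\ \prod_i\omega\bigl(W_i(\lambda)\bigr),
\]
where $\lambda$ runs over all labelings of the $n$ sites, and $\omega$ is an
integer-valued function on $(\Lambda\cup\{\varnothing\})^5$. Neither
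$\Lambda$ nor $\omega$ depends on $n$.
\end{dfn}

If the sites are written in rows of length $m$, then $i\pm m$ are the
vertical neighbors of $i$. A local sum thus counts patterns on a grid whose
width is chosen by the pattern itself.

\begin{thm}[Universality Theorem]\label{t-main}
Let $M$ be a machine that, on input $n$ written in binary, stops within
$Cn^{1/4}$ steps, and let $h(n)$ be its gap. Then there is a Dyson product
such that
\[
\CT D_n=h(n)\qquad\text{for all }n\ge1.
\]
The period $d$ and the matrices $a,b$ can be computed from $M$ and the
integer $C$.
\end{thm}

\begin{proof}
Lemma \ref{l-machine} below expresses $h$ as a local sum, and Lemma
\ref{l-sum} converts a local sum into a Dyson sequence. Both constructions
are explicit, as are those of section 2, which gives the last assertion.
\end{proof}

\begin{rem}
Every power of $\log n$ is $O(n^{1/4})$. So the theorem covers all of
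$\GapP$, and in particular every integer sequence computable in polynomial
time from the binary digits of $n$. We have not tried to optimize the
exponent $1/4$.
\end{rem}

\begin{lem}\label{l-sum}
Every local sum is a Dyson sequence.
\end{lem}

\begin{proof}
We let each site guess its own view, and use Vandermonde products to discard
the wrong guesses.

A \emph{guess} is a tuple $g\in(\Lambda\cup\{\varnothing\})^5$ whose middle
entry is a label. A sequence of guesses $g_0,\dots,g_{n-1}$ determines a
labeling $\lambda$ through its middle entries, and hence a number $m$ with
$0\le m\le n$. Call the sequence \emph{correct} if $g_i=W_i(\lambda)$ for all
$i$. Then $Z(n)$ is the sum of $\prod_i\omega(g_i)$ over the correct
sequences.

We treat the two distances $\ell=1$ and $\ell=m$ separately. Let $g_i^-$ and
$g_i^+$ be the entries of $g_i$ that stand for $\lambda(i-\ell)$ and
$\lambda(i+\ell)$. The \emph{outgoing message} at $i$ is $\varnothing$ if
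$g_i^+=\varnothing$, and is the pair $(\lambda(i),g_i^+)$ otherwise. The
\emph{incoming message} is $\varnothing$ if $g_i^-=\varnothing$, and is
$(g_i^-,\lambda(i))$ otherwise. Put $\epsilon_i=1$ if $g_i^+=\varnothing$,
and $\epsilon_i=0$ otherwise. All the entries $g_i^\pm$ are correct if and
only if the following holds for every $i$:
\begin{quote}
$j_i=i+\ell-n\epsilon_i$ is a site, and the outgoing message at $i$ equals
the incoming message at $j_i$.
\end{quote}
Indeed, the first part says that $\epsilon_i=1$ exactly when $i+\ell\ge n$.
The map $i\mapsto j_i$ is then the cyclic shift by $\ell$. The second part
compares the labels when $i+\ell<n$, and forces $g_j^-=\varnothing$ for
$j<\ell$.

Encode the messages by distinct binary words of a fixed length. Fix one
position in these words, and let $\alpha_i$ and $\beta_i$ be the bits in that
position of the outgoing and incoming messages at $i$. Consider the $2n$
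numbers
\begin{equation}\label{e-numbers}
2i+\beta_i,\qquad 2j_i+1-\alpha_i\qquad(0\le i<n).
\end{equation}
They form a permutation of $0,\dots,2n-1$ if and only if every $j_i$ is a
site and $\alpha_i=\beta_{j_i}$.

To test this, take four new families $u,v,u',v'$, and let
\[
T=A(u_0,v_0,\dots,u_{n-1},v_{n-1})\,
A\Bigl(\frac1{u'_0},\frac1{v'_0},\dots,\frac1{u'_{n-1}},\frac1{v'_{n-1}}\Bigr).
\]
The first factor is $[u,u]_<[v,v]_<[u,v]_\le[v,u]_<$ and the second is
similar, so $T$ is attainable by Lemma \ref{l-relations}. By \eqref{e-vand},
\begin{equation}\label{e-test}
\CT\ T\prod_i\Bigl(\frac{u'_i}{u_i}\Bigr)^{\beta_i}
\Bigl(\frac{v'_i}{v_i}\Bigr)^{2\ell-2n\epsilon_i-\alpha_i}
\end{equation}
is the square of a coefficient of $A$. It equals $1$ if the numbers
\eqref{e-numbers} form a permutation of $0,\dots,2n-1$, and $0$ otherwise.

The monomial in \eqref{e-test} can be written as $\prod_i\phi_{g_i}(i)$,
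where $\phi_g$ is a product of atoms depending only on the guess $g$. For
$\ell=1$ this is clear, since the reciprocal of an atom is an atom. For
$\ell=m$ we use the identity
\[
\prod_j\Bigl(\frac{v'_j}{v_j}\Bigr)^{2m}
=\prod_{i:\ \lambda(i)\text{ marked}}\ \Bigl(\prod_j\frac{v'_j}{v_j}\Bigr)^2 .
\]

Do this for both distances and all bit positions, with new families each
time. Let $\mathcal T$ be the product of the resulting factors $T$, and let
$\Phi_g$ be the product of the resulting $\phi_g$. Then
$\CT\mathcal T\prod_i\Phi_{g_i}(i)$ is $1$ for a correct sequence of guesses
and $0$ for any other. Therefore
\[
Z(n)=\CT\ \mathcal T\prod_i\Bigl(\sum_g\omega(g)\Phi_g(i)\Bigr),
\]
and the right side is a Dyson sequence by Proposition \ref{p-atoms}.
\end{proof}

\begin{lem}\label{l-machine}
The sequence $h$ in Theorem \ref{t-main} is a local sum.
\end{lem}

\begin{proof}
For a width $m$ with $1\le m<n$, write
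\[
n-1=Hm+r,\qquad 0\le r<m.
\]
We will run a one-tape machine $M'$ on $m$ cells for $H-1$ steps. Initially
its tape shows $H-1$ in binary, least significant digit first, with flags on
the cells $0$, $r$ and $m-1$, and its head is on cell $0$. First $M'$ works
deterministically. It converts $m$ and $r$ to binary, computes $n$, and tests
whether $m=\lceil n^{1/3}\rceil$. If not, it runs forever. If so, it
simulates $M$ on input $n$, branching only where $M$ does.

Suppose that $m=\lceil n^{1/3}\rceil$. With extra tracks on the tape, the
first stage takes $O(m\log m)$ steps and, for large $n$, stays within the $m$
cells. The standard one-tape simulation of $M$ takes $O(n^{1/2})$ steps and
$O(n^{1/4})$ cells, while $H$ is asymptotic to $n^{2/3}$. So we can compute a
number $n_0$ with the following property. If $n\ge n_0$ and
$m=\lceil n^{1/3}\rceil$, then $1\le H\le2^m$, and every computation of $M'$
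stays within $m$ cells and ends within $H-1$ steps.

A label will be a tuple with finitely many components, each taking finitely
many values. We describe the components together with rules for them. Each
rule can be checked within one view, and $\omega$ is $0$ on a view that
breaks a rule. Otherwise $\omega$ is $1$, unless we say differently. Note
that a view shows whether its site is $0$ and whether it is $n-1$.

\emph{Small $n$.} One component equals $1$ at site $0$, and grows by one from
each site to the next until it reaches $n_0$, where it stays. A second
component is equal at consecutive sites, and agrees with the first at site
$n-1$. It therefore tells every site the number $\min(n,n_0)$. If $n<n_0$, we
require all sites to be unmarked and all other components to take a fixed
value, and we give the last site the weight $h(n)$. Then $Z(n)=h(n)$. The
remaining rules apply when $n\ge n_0$.

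\emph{The grid.} Site $0$ is marked, and if $i+1$ is marked then so is $i$.
Thus the marked sites are $0,\dots,m-1$ for some $m\ge1$. We say that site
$i$ lies in row $\lfloor i/m\rfloor$ and column $i\bmod m$. Rows
$0,\dots,H-1$ are full, and row $H$ ends in column $r$. Four flags are
determined by the following rules.
\begin{enumerate}
\item The flag of column $0$ is set at a marked site $i$ if and only if
$i=0$. It is copied from $i$ to $i+m$.
\item The flag of column $m-1$ is set at a marked site $i$ if and only if
$i+1$ is not a marked site. It is copied from $i$ to $i+m$.
\item The flag of column $r$ is equal at $i$ and $i+m$. If $i+m$ is not a
site, it is set at $i$ if and only if $i=n-1$.
\item The flag of row $H$ is set at $i$ if and only if either $i=n-1$, or $i$
is not in column $m-1$ and the flag is set at $i+1$.
\end{enumerate}
We forbid site $0$ to lie in row $H$, so that $m<n$. Row $0$ consists of the
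marked sites. Row $H-1$ consists of the sites $i$ outside row $H$ for which
$i+m$ is in row $H$ or is not a site. Hence both rows can be recognized from
a view. The components below take a fixed value in row $H$.

\emph{The counter.} Each site carries a digit $\delta(i)$ and a carry
$\gamma(i)$ in $\{0,1\}$. Both vanish in row $H-1$. In rows $0,\dots,H-2$ we
require $\gamma(i)=1$ in column $0$, and
\[
\delta(i+m)+\gamma(i)=\delta(i)+2\gamma(i+1),
\]
where $\gamma(i+1)$ is replaced by $0$ if $i$ is in column $m-1$. Read in
binary, each of these rows exceeds the next by one. The rules have exactly
one solution if $H\le2^m$, and none otherwise. In that solution row $0$
spells $H-1$, so the digits and flags of row $0$ form the initial tape of
$M'$.

\emph{The computation.} We let $M'$ repeat a single idle instruction after it
has accepted or rejected. Each site in rows $0,\dots,H-1$ carries a tape
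symbol, and may also carry a state together with an instruction applicable to
that state and symbol. Row $0$ must show the initial configuration. If $i$ is
in one of the rows $0,\dots,H-2$, then the symbol at $i+m$, and the state
there or its absence, must result from executing one step at those of
$i-1,i,i+1$ that lie in the row of $i$. An instruction that would move the
head out of its row is forbidden. In row $H-1$ only the accepting and
rejecting states are allowed, and a site of that row carrying the rejecting
state has weight $-1$.

For a given $m$, all components before the last are uniquely determined if
they exist. The admissible values of the last correspond bijectively to the
computations of $M'$ that stay within $m$ cells and end within $H-1$ steps.
There are none if $m\ne\lceil n^{1/3}\rceil$. If $m=\lceil n^{1/3}\rceil$,
they correspond to the computations of $M$ on input $n$, with weight $1$ for
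acceptance and $-1$ for rejection. So $Z(n)=h(n)$.
\end{proof}

With these two lemmas, Theorem \ref{t-main} is established.

\begin{exa}
Primality can be tested in polynomial time \cite{aks}. Hence there is a Dyson
product whose constant term is $1$ if $n$ is prime and $0$ otherwise. A
machine can also guess an integer up to $n$, or a factorization of $n$, and
then check it. So the number of primes up to $n$, the number of divisors of
$n$, and the M\"obius function are Dyson sequences as well.
\end{exa}

\section{Counting Problems as Constant Terms}

Write $\GapP_1$ for the class of sequences $h(k)$, $k\ge1$, that are gaps of
machines running in time polynomial in $k$ itself. Counting only the
accepting computations gives Valiant's class $\shP_1$ \cite{val2}. The
members of $\GapP_1$ are the differences of two members of $\shP_1$.

The product \eqref{e-product} also makes sense for arbitrary integer matrices
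$a$ and $b$. It is then a rational function, which we expand in the field of
iterated Laurent series $\QQ((x_1))\cdots((x_{dn}))$, the field of
Malcev-Neumann series on $\ZZ^{dn}$ used in \cite{xin,gx}. For $p<q$, powers
of $1-x_q/x_p$ are expanded there by the binomial theorem in $x_q/x_p$. The
next theorem describes the constant terms in both settings.

\begin{thm}\label{t-char}
For an integer sequence $h$ the following are equivalent.
\begin{enumerate}
\item $h\in\GapP_1$.
\item There are a Dyson sequence $c$ and an integer $r\ge1$ such that
$h(k)=c(k^r)$ for all $k\ge1$.
\item The same holds with arbitrary integer exponents allowed in
\eqref{e-product}.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $h$ is the gap of a machine running in time $O(k^s)$, where $s$
is a positive integer, and put $r=4s$. The sequence
$c(n)=h(\lfloor n^{1/r}\rfloor)$ is the gap of a machine running in time
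$O(n^{1/4})$. It is a Dyson sequence by Theorem \ref{t-main}, so (1) implies
(2). Clearly (2) implies (3).

Assume (3), and put $n=k^r$. We have
\[
D_n=\prod_{p<q}\ \sum_{e_{pq}\ge0}(-1)^{a_{pq}+e_{pq}}
\binom{a_{pq}+b_{pq}}{e_{pq}}\Bigl(\frac{x_q}{x_p}\Bigr)^{e_{pq}-a_{pq}}.
\]
Give $x_p$ the weight $p$. An array $(e_{pq})$ that contributes to the
constant term satisfies
\[
\sum_{p<q}(q-p)e_{pq}=\sum_{p<q}(q-p)a_{pq}=O(n^3),
\]
so its entries are $O(n^3)$. Such an array is a string of length polynomial
in $k$, and its contribution can be computed in polynomial time. The sum of
the contributions therefore lies in $\GapP_1$.
\end{proof}

\begin{exa}
The number of Latin squares of order $k$ and the number of self-avoiding
walks of length $k$ in $\ZZ^2$ belong to $\shP_1$. Each of them is thus the
constant term of a single Dyson product, taken at $n=k^r$.
\end{exa}

A closed formula like that of Theorem \ref{t-dyson} can be evaluated in time
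polynomial in $n$. Theorem \ref{t-char} shows what it would mean to have such
formulas in general.

\begin{cor}
Every Dyson sequence $c(n)$ is computable in time polynomial in $n$ if and
only if every sequence $h(k)$ in $\shP_1$ is computable in time polynomial in
$k$.
\end{cor}

\section{Identities of Dyson Type}

By Theorem \ref{t-dyson}, the choice $d=a=b=1$ gives the identity
\begin{equation}\label{e-factorial}
\CT\prod_{1\le p<q\le dn}\Bigl(1-\frac{x_p}{x_q}\Bigr)^{a_{pq}}
\Bigl(1-\frac{x_q}{x_p}\Bigr)^{b_{pq}}=n!\qquad\text{for all }n\ge1.
\end{equation}
One may ask for which other matrices it holds. No algorithm can tell, and the
same is true of every right side that occurs at all.

\begin{thm}\label{t-undec}
Fix a Dyson sequence $c_0$, for example $0$, $1$ or $n!$. There is no
algorithm that decides, given $d$, $a$ and $b$, whether $\CT D_n=c_0(n)$ for
all $n\ge1$.
\end{thm}

\begin{proof}
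Let $L$ be a deterministic Turing machine. Put $h_L(n)=1$ if $L$, started on
an empty tape, halts within $\log_2n$ steps, and $h_L(n)=0$ otherwise. If $L$
never halts then $h_L$ is identically $0$, and otherwise $h_L(n)=1$ for all
large $n$. From $L$ we can construct a polynomial time machine for $h_L$,
together with a bound on its running time.

Suppose first that $c_0$ has only finitely many nonzero terms. Then Theorem
\ref{t-main} constructs a Dyson product with constant terms $c=c_0+h_L$.
Otherwise it constructs one for $1+h_L$. Multiplying this by a fixed product
for $c_0$ in separate families, we get a Dyson product with constant terms
$c=(1+h_L)c_0$. In both cases $c=c_0$ if and only if $L$ never halts. An
algorithm as in the statement would thus solve the halting problem.
\end{proof}

In particular, no computable function of $d$, $a$ and $b$ bounds the first
$n$ at which a false identity \eqref{e-factorial} fails. The proof also turns
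any assertion that a given machine never halts, such as Goldbach's
conjecture, into an equivalent instance of \eqref{e-factorial}.

\begin{cor}
If ZFC is consistent, then there are $d$, $a$ and $b$ for which
\eqref{e-factorial} is true but has no proof in ZFC.
\end{cor}

\begin{proof}
A false instance of \eqref{e-factorial} is refuted in ZFC by a finite
computation, so every provable instance is true. Suppose that every true
instance were provable. We could then decide any instance by searching
simultaneously for a proof and for a value of $n$ at which it fails. This
contradicts Theorem \ref{t-undec}.
\end{proof}

\begin{rem}
The period $d$ in our construction grows with the machine, and the order of
the variables is used in an essential way. We do not know whether the problem
in Theorem \ref{t-undec} is undecidable for some fixed $d$, or for products
in which the exponent of $1-x_p/x_q$ does not depend on whether $p<q$.
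\end{rem}

\end{document}
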